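\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\La{\Lambda}
\def\la{\lambda}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ot{\otimes}
\def\un{\underline}
\def\co{\colon}
\newcommand{\GS}{\mathsf{S}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mer}{\mathrm{mer}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\ev}{\mathrm{ev}}
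\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Det}{\mathrm{det}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}

\title[Quantum Satake at a root of unity]{Quantum geometric Satake at a root of unity and Soergel bimodules for $G(m,m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the quantum geometric Satake equivalence in type $A$ over every field and for every value of $q$. Tilting modules for quantum $GL_n$ form the degree zero part of the spherical Hecke category of the $q$-deformed affine reflection representation.

At a complex root of unity this representation factors through $G(m,m,n)$, and singular Soergel bimodules acquire new morphisms. We determine all morphisms between the spherical bimodules, and their Ext groups, in terms of the small quantum group. We also settle two predictions of Elias, Juteau and Young. Their deep bimodules correspond exactly to the projective tilting modules. For $n \ge 3$, the deep bimodules do not generate the new morphisms.
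\end{abstract}

\maketitle

\tableofcontents

Elias \cite{El1} deformed the reflection representation of the affine Weyl group $\Waff$ of type $\tilde{A}_{n-1}$ by a parameter $q$. He proposed that the resulting singular Soergel bimodules describe representations of the quantum group, and proved this for $n = 2, 3$ and generic $q$. Elias and Thomas \cite{ET} recently proved it for all $n$, in characteristic zero and when $q$ is not a root of unity.

When $q^2$ is a primitive $m$-th root of unity, $\Waff$ acts through the complex reflection group $W_m = G(m,m,n)$, and there are bimodule maps which do not exist generically. Elias, Juteau and Young \cite{EJY} posed the problem of understanding these maps. It is the motivation for their study of the exotic nilCoxeter algebra. They singled out the \emph{deep} bimodules, which factor through the $W_m$-invariant polynomials, and made two predictions about them based on the dihedral case.

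This paper proves the quantum Satake equivalence at roots of unity, computes the new morphisms between spherical bimodules for all $m$ and $n$, and decides both predictions.

\begin{ex} Let $n=2$, so that $W_m$ is dihedral. The deep bimodule corresponds to the Steinberg module, which has dimension $m$ and generates the negligible ideal. The new morphisms are generated by the $2m$-valent vertex, which factors through a deep bimodule. See \cite{El3} and \cite[\S 1.3]{EJY}. \end{ex}

\begin{ex} Let $n=3$ and $m=2$. The Steinberg module is simple of dimension $8$, while the spherical deep bimodule has rank $4$. We will see that the bimodule attached to the Steinberg module is a sum of two deep bimodules. So a simple module can give a decomposable bimodule. \end{ex}

\section{Extended Introduction}

\subsection{Spherical Soergel bimodules} \label{ssec:setting}

\begin{notation} Fix $n \ge 2$, a field $\Bbbk$, and $q \in \Bbbk^\times$. Set $t = q^{-2}$. Let $R = \Bbbk[x_1, \ldots, x_n]$ with $\deg x_i = 2$, let $Q$ be its fraction field, and let $\La = R^{S_n}$. For $\la \in \ZZ^n$ write $|\la| = \sum \la_i$, and let $\tau_\la$ be the automorphism $x_i \mapsto t^{\la_i} x_i$ of $Q$. The indicator vector of $I \subset [n] = \{1, \ldots, n\}$ is $\ep_I$. \end{notation}

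Define $x_i$ for all $i \in \ZZ$ by $x_{i+n} = t x_i$. The group $\Waff$ acts on $\ZZ$ by periodic permutations, and hence on $R$. This is the realization $V_q$ of \cite[\S 2.2]{EJY}. The invariant rings of the maximal parabolic subgroups are the rings $R^{(r)}$ of symmetric polynomials in $x_{r+1}, \ldots, x_{r+n}$. We identify each with $\La$, so that an $(R^{(0)}, R^{(r)})$-bimodule becomes a $\La$-bimodule. We call these bimodules \emph{spherical}.

\begin{defn} For $0 \le k \le n$ let $B_k = R^{S_k \times S_{n-k}}$, graded so that $1$ has degree $-k(n-k)$. An element $f \in \La$ acts by $f$ on the left and by $\tau_{\ep_{[k]}}(f)$ on the right. \end{defn}

The $B_k$ are the singular Soergel bimodules which should correspond to exterior powers. After extending scalars to $Q$, a tensor product of them splits into \emph{weight spaces} indexed by $\la \in \ZZ^n$, on which $\La$ acts on the right through $\tau_\la$. Following Abe \cite{Ab1, Ab2}, the \emph{spherical Hecke category} uses only the \emph{weighted} morphisms, those which preserve this splitting. We write $\Hom_{\wt}$ for the graded space of these, see \S\ref{ssec:weighted}.

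If $t$ has infinite order then every bimodule map is weighted. If $t$ has order $m$ then a bimodule map need only preserve weights modulo $m$. This is the source of the new morphisms.

\begin{defn} \label{defn:deep} Let $t \in \CC$ have order $m \ge 2$. By \cite[\S 3.1]{EJY},
\[ Z := R^{W_m} = \CC[e_1(x^m), \ldots, e_{n-1}(x^m), e_n(x)]. \]
Let $D_r = R^{(0)} \ot_Z R^{(r)}$. That is, $D_r$ is the quotient of $\La \ot \La$ by the relations $1 \ot f = \tau_\la(f) \ot 1$ for $f \in Z$, where $\la$ is any vector with $|\la| = r$. A bimodule is \emph{deep} if it is a direct sum of shifts of the $D_r$. \end{defn}

\subsection{Questions and results}

The following questions come from \cite[\S 1.3]{EJY} and \cite[\S 1.3]{ET}.
\begin{enumerate}
\item Does the quantum Satake equivalence hold at a root of unity, or in finite characteristic?
\item What are the new morphisms, in terms of the quantum group?
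\item Which monoidal ideal of tilting modules corresponds to the deep bimodules? It was predicted to be smaller than the negligible ideal when $n \ge 3$.
\item Are the new morphisms generated by those which pass through deep summands? It was predicted that they are.
\end{enumerate}

Let $G$ be quantum $GL_n$ with parameter $t$, and let $V$ be its natural module. Let $\OC = \bigoplus \OC_d$ be the bialgebra of quantum matrices, with generators $c_{ij}$ and the adjoint action of $G$. Conventions are in \S\ref{ssec:qgroup}. Our first two theorems answer Question (1).

\begin{thm} \label{thm:A} For any $\Bbbk$ and $q$ there is a monoidal functor $\GS$ from $\Tilt G$ to the spherical Hecke category, with $\GS(\wedge^k V) = B_k$. It induces isomorphisms
\[ \Hom_G(M,N) \cong \Hom^0_{\wt}(\GS M, \GS N), \]
and there are no weighted morphisms $\GS M \to \GS N$ of negative degree. Every object of the spherical Hecke category is a direct sum of shifts of objects $\GS M$. \end{thm}

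\begin{thm} \label{thm:B} Let $\Bbbk = \CC$. For any $q$, the functor $\GS$ extends to an exact monoidal functor from $\Rep G$ to weighted bimodules. For all $M, N \in \Rep G$ and $d \ge 0$ there is a natural isomorphism
\[ \Phi \co \Hom_G(M, N \ot \OC_d) \to \Hom^{2d}_{\wt}(\GS M, \GS N). \]
There are no weighted morphisms in other degrees. \end{thm}

Now let $t \in \CC$ have order $m \ge 2$. The elements $c_{ij}^m$ are central in $\OC$. Setting them equal to the entries of the identity matrix defines the Frobenius kernel $G_1$, which is the small quantum group. We need a different quotient. Let
\[ \OC_\Sigma = \OC / (c_{ij}^m - \de_{i,j+1} \mid 1 \le i \le n,\ 1 \le j < n), \]
so that $(c_{ij}^m)$ becomes a companion matrix. This is a $G_1$-module. The next theorem answers Question (2).

\begin{thm} \label{thm:C} For all $M, N \in \Rep G$, the space of bimodule maps of all degrees is
\[ \Hom_{\La \ot \La}(\GS M, \GS N) \cong \Hom_{G_1}(M, N \ot \OC_\Sigma), \]
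naturally in $M$ and $N$. If $|\la| = r$ for all weights $\la$ of $M$ and $N$, then
\[ \Ext^i_{D_r}(\GS M, \GS N) \cong \Ext^i_{G_1}(M, N \ot \OC_\Sigma) \quad \text{for all } i \ge 0. \]
\end{thm}

The proof also gives generators. Beyond the weighted morphisms and a trivialization of $\GS(\Det^{-m})$, one needs a single map from $\La$ to the bimodule of the Frobenius twist of $V$. See Corollary \ref{cor:generation}.

Finally, the prediction in Question (3) is true, and the one in Question (4) is false.

\begin{thm} \label{thm:D} For an indecomposable tilting module $T(\la)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\GS T(\la)$ is deep;
\item[(b)] $T(\la)$ is projective;
\item[(c)] $\la_i - \la_{i+1} \ge m-1$ for all $1 \le i < n$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm:E} Let $n \ge 3$. There is an explicit bimodule map $B_1^{\ot mn} \to B_n^{\ot m} \cong \La$ which is not the sum of a weighted morphism and a morphism factoring through a deep bimodule. \end{thm}

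Morphisms specialized from generic $q$ are weighted. Morphisms which factor through a deep bimodule form a monoidal ideal. So the sums in Theorem \ref{thm:E} are everything that these two classes generate.

\begin{ex} Let $m \ge n$. Then $T(\la)$ is negligible exactly when $\la_1 - \la_n > m-n$. For $n \ge 3$ the module $T((m-1)\ep_1)$ is therefore negligible, and its bimodule is not deep. \end{ex}

\begin{rem} We do not give a presentation of the bimodule category, or classify the summands of $\GS T(\la)$ when $T(\la)$ is not projective. Nor do we compute the graded dimension of the exotic nilCoxeter algebra. \end{rem}

\subsection{Other approaches to quantum Satake}

The closest earlier result to Theorem \ref{thm:A} is \cite{ET}. Elias and Thomas check web relations on bimodules and deduce faithfulness from semisimplicity. They leave the integral version open, and identify fullness as the obstacle. We go in the opposite direction, extracting a map of $G$-modules from the leading terms of a bimodule map, so that no relations need checking. When $q=1$, Theorem \ref{thm:A} is an algebraic form of the match between parity sheaves and tilting modules \cite{JMW, MR}.

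Theorem \ref{thm:B} is modeled on the derived Satake equivalence of Bezrukavnikov and Finkelberg \cite{BF}. Its $K$-theoretic analogue for generic $q$ is due to Cautis and Kamnitzer \cite{CK}.

The use of the regular centralizer to describe weighted morphisms is due to Bezrukavnikov and Riche \cite{BR}, who work in characteristic $p$. Vu \cite{Vu} has a version for quantum groups at odd roots of unity. It concerns the principal block of Harish-Chandra bimodules and the undeformed affine realization. Our setting is graded and is not completed at a central character, and we compute the morphisms which are not weighted.

Several techniques are borrowed. The formulas for merges and splits are those of the polynomial representation of the affine $q$-Schur algebra, see \cite{MS}. The passage to leading terms is the limit which turns a dynamical $R$-matrix into an ordinary one \cite{EV}. The triangular family in \S\ref{ssec:bound} is in the spirit of Garsia and Procesi \cite{GP} and of Libedinsky's light leaves. Extending a functor from tilting modules by tensoring with the Steinberg module is a method from the theory of abelian envelopes \cite{BEO}.

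\subsection{Outline of paper}

In \S\ref{sec:setup} we set up both sides of the equivalence. In \S\ref{sec:weighted} we prove Theorems \ref{thm:A} and \ref{thm:B}. In \S\ref{sec:deep} we prove Theorems \ref{thm:D} and \ref{thm:E}. In \S\ref{sec:new} we prove Theorem \ref{thm:C}.

\section{The quantum group and the bimodules} \label{sec:setup}

\subsection{Quantum $GL_n$} \label{ssec:qgroup}

We take $G$ to be the quantum group of Dipper and Donkin \cite{DD, Do2}. Its coordinate ring is obtained from $\OC$ by inverting the quantum determinant, and $\Rep G$ is its category of finite-dimensional comodules. It differs from the standard quantum group by a cocycle twist \cite{AST}. So $\Rep G$ is monoidally equivalent to the category of finite-dimensional type $1$ weight modules for Lusztig's $U_q(\mathfrak{gl}_n)$. A module has \emph{degree $r$} if $|\la| = r$ for all its weights. It is \emph{polynomial} if it is an $\OC$-comodule.

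The exterior power $\wedge^k V$ has a basis $v_I$ indexed by $k$-subsets, and $\Det = \wedge^n V$. After twisting and rescaling, the merges and splits of \cite{CKM} are
\begin{equation} \label{eq:webs}
\begin{aligned}
\mer(v_I \ot v_J) &= (-1)^{\#\{i > j\}} v_{I \cup J}, \\
\spl(v_K) &= \sum_{K = I \sqcup J} (-1)^{\#\{i > j\}} t^{\#\{i<j\}} v_I \ot v_J.
\end{aligned}
\end{equation}
Here the sizes of $I$ and $J$ are fixed, the counts are over $(i,j) \in I \times J$, and the merge is zero if $I$ meets $J$. A \emph{web} is a map built from merges, splits and identities by composition and tensor product.

Characters are symmetric Laurent polynomials in $y_1, \ldots, y_n$. We write $\bar{f}(y) = f(y^{-1})$, and $\langle f \rangle$ for the coefficient of $1$ when $f$ is expanded in Weyl characters $s_\la$. We use the following standard facts.

\begin{enumerate}
\item[(G1)] The category $\Rep G$ is a rigid highest weight category, with Weyl modules $\Delta(\la)$ and induced modules $\nabla(\la)$. Modules with a good filtration are closed under tensor product. If $M$ is tilting and $N$ has a good filtration, then $\dim \Hom_G(M,N) = \langle \overline{\ch M} \ch N \rangle$. The tilting modules are the summands of sums of tensor products of the $\wedge^k V$ and $\Det^{-1}$, and $K^b(\Tilt G) \cong D^b(\Rep G)$. The last two statements also hold for polynomial modules, with $\Det^{-1}$ omitted. See \cite{Do1, Do2}.

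\item[(G2)] Over any field, webs span the morphisms between tensor products of exterior powers \cite{El2, Br}.

\item[(G3)] Order the partitions of $d$ with at most $n$ rows lexicographically. Let $\OC_{\le \la} \subset \OC_d$ be spanned by the matrix coefficients of the polynomial modules of degree $d$ with all weights $\le \la$. Then $\OC_{\le \la}/\OC_{<\la} \cong \Delta(\la)^* \ot \nabla(\la)$ as bicomodules \cite{Do1}.

\item[(G4)] Let $\Bbbk = \CC$. If $t = 1$ or $t$ has infinite order, then $\Rep G$ is semisimple. Suppose $t$ has order $m \ge 2$. The central elements $c_{ij}^m$ generate a sub-bialgebra $\CC[\Mat_n]$, which gives a Frobenius twist $E \mapsto E^F$ from $\Rep GL_n$ to $\Rep G$. The space $\Hom_{G_1}(M,N)$ is a rational $GL_n$-module, and
\[ \Hom_G(M \ot E^F, N) = \Hom_{GL_n}(E, \Hom_{G_1}(M,N)). \]
Every simple module is $L_0 \ot E^F$, with $L_0$ in a fixed finite set. The Steinberg module $\St$, of highest weight $(m-1)(n-1, \ldots, 1, 0)$, is projective and injective over $G_1$ and over $G$. See \cite{DD} and \cite[\S\S 3.1--3.3]{Do2}.
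\end{enumerate}

In the semisimple case we let $\St$ be the trivial module. Then, over $\CC$, the modules $M \ot \St$ and $\St \ot M$ are always projective and injective, and hence tilting. So there are enough projectives, and all of them are tilting. At a root of unity they remain projective over $G_1$.

\subsection{Weighted bimodules} \label{ssec:weighted}

\begin{defn} A \emph{weighted bimodule} is a graded $\La$-bimodule $B$, free of finite rank on each side, with a decomposition
\[ B_Q := Q \ot_\La B = \bigoplus_{\la \in \ZZ^n} B^\la \]
into $Q$-subspaces. We require that $f \in \La$ act on the right of $B^\la$ by $\tau_\la(f)$, and that $w(B^\la) = B^{w\la}$ for $w \in S_n$ acting on $Q$. A bimodule map is \emph{weighted} if it preserves the decomposition. \end{defn}

Let $Q$ act on the right of $B^\la$ through $\tau_\la$. Then $B \ot B' := B \ot_\La B'$ is weighted, with $B^\la \ot_Q B'^{\mu}$ in weight $\la + \mu$.

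Evaluating $f \in B_k$ at $(x_I; x_{[n] \setminus I})$ identifies $(B_k)_Q$ with the $Q$-valued functions on $k$-subsets $I$. We give the delta function $\de_I$ weight $\ep_I$. The weighted bimodule $B_n$ is invertible. A \emph{word} is a tensor product of copies of the $B_k$ and $B_n^{-1}$. Its \emph{character} is the corresponding product of the $e_k(y)$ and $e_n(y)^{-1}$.

We recall how this relates to ordinary Soergel bimodules. A Bott-Samelson $R$-bimodule $B$ has a canonical decomposition of $Q \ot_R B$ indexed by $\Waff$. Abe's \emph{Hecke category} is formed from these by shifts, sums and summands, using the morphisms which preserve the decomposition. It is Krull-Schmidt, and the character map identifies its split Grothendieck ring with the Hecke algebra \cite{Ab1}. It contains each $R \ot_{R^{(r)}} R$.

Restrict an object $B$ to an $(R^{(0)}, R^{(r)})$-bimodule $\Res B$. Then $Q \ot_\La B = Q \ot_R (R \ot_\La R) \ot_R B$ is decomposed by $\Waff$. Give weight $\la$ to the summands indexed by those $w$ with $w\{r+1, \ldots, r+n\} = \{i + n\la_i \mid i \in [n]\}$. The \emph{spherical Hecke category} consists of the sums of weighted summands of such restrictions. It contains the words, because $B_k$ is a summand of a shift of $\Res R$.

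\subsection{Paths and contents}

For $\un{k} = (k_1, \ldots, k_l)$ let $B_{\un{k}} = B_{k_1} \ot \cdots \ot B_{k_l}$. A \emph{path} is a sequence $p = (I_1, \ldots, I_l)$ of subsets of $[n]$ with $|I_a| = k_a$. Its positions are $\la^a = \ep_{I_1} + \cdots + \ep_{I_a}$. The \emph{contents} of its $a$-th step are
\[ X_a(p) = \{ t^{\la^a_i - 1} x_i \mid i \in I_a \}. \]
The space $(B_{\un{k}})_Q$ consists of the $Q$-valued functions on paths. The weight of a path is its endpoint.

\begin{lem} \label{lem:contents} The elements of $B_{\un{k}}$ are the functions $p \mapsto F(X_1(p), \ldots, X_l(p))$, where $F$ is a polynomial over $\La$ which is symmetric in each block of variables. \end{lem}

\begin{proof} As a left $\La$-module, $B_k$ is generated by symmetric polynomials in $x_1, \ldots, x_k$. Apply this to each tensor factor, from right to left. \end{proof}

\begin{defn} Define $\mer \co B_a \ot B_b \to B_{a+b}$ and $\spl \co B_{a+b} \to B_a \ot B_b$ by
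\begin{align*}
(\mer\, f)(K) &= \sum_{K = I \sqcup J} \frac{f(I,J)}{\prod_{i \in I, j \in J} (x_i - x_j)}, \\
(\spl\, g)(I,J) &= g(I \cup J) \prod_{i \in I, j \in J} (t x_i - x_j).
\end{align*}
The second formula is for disjoint $I$ and $J$. Otherwise $(\spl\, g)(I,J) = 0$. \end{defn}

These are well-defined by Lemma \ref{lem:contents}. The merge is a divided difference operator. The split is multiplication by the product of $tX - X'$ over $X \in X_1$ and $X' \in X_2$, which does vanish when $I$ meets $J$. Both are left linear and preserve weights, so they are weighted morphisms. Both have degree zero.

\subsection{Leading terms}

Order monomials lexicographically, with $x_1 > \cdots > x_n$. Let $\AC \subset Q$ consist of $0$ and the fractions $f/g$ for which the leading monomial of $f$ is at most that of $g$. This is a valuation ring with residue field $\Bbbk$. Each $\tau_\la$ preserves $\AC$ and acts trivially on the residue field. Set
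\[ \beta_I = \de_I \Big/ \prod_{i<j,\ i,j \in I} (x_i - x_j). \]
In $(B_n^{-1})_Q$ choose the vector inverse to $\beta_{[n]}$. The tensor products of these vectors span an $\AC$-lattice $B_\AC \subset B_Q$ for each word $B$. We identify its reduction $\Bbbk \ot_\AC B_\AC$ with the corresponding $G$-module, by $\beta_I \mapsto v_I$. Reduction is compatible with composition and with tensor products of lattice-preserving weighted maps.

\begin{lem} \label{lem:reduce} Merges and splits preserve the lattices and reduce to \eqref{eq:webs}. \end{lem}

\begin{proof} For disjoint $I$ and $J$ we have $\mer(\beta_I \ot \beta_J) = (-1)^{\#\{i>j\}} \beta_{I \cup J}$. Also
\[ \spl(\beta_K) = \sum_{K = I \sqcup J} (-1)^{\#\{i>j\}} \prod_{i \in I, j \in J} \frac{t x_i - x_j}{x_i - x_j} \; \beta_I \ot \beta_J. \]
Each fraction has residue $t$ if $i<j$, and residue $1$ if $i>j$. \end{proof}

\begin{lem} \label{lem:normal} There are weighted isomorphisms $B_n \ot B_k \cong B_k \ot B_n$ of degree zero. Every word is isomorphic to some $B_{\un{k}} \ot B_n^{-c}$, for any large $c$. These isomorphisms identify the lattices and reduce to isomorphisms of $G$-modules. \end{lem}

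\begin{proof} The web $B_n \ot B_k \to B_k \ot B_{n-k} \ot B_k \to B_k \ot B_n$ sends $\de_{[n]} \ot \de_I$ to $(-1)^{k(n-k)} \de_I \ot \de_{[n]}$. It is an isomorphism by Lemma \ref{lem:contents}. It identifies the lattices because $\tau_\la(f)/f$ is a unit of $\AC$ for all nonzero $f$. Combine it with $B_n \ot B_n^{-1} \cong \La \cong B_n^{-1} \ot B_n$. \end{proof}

\section{Weighted morphisms} \label{sec:weighted}

\subsection{An upper bound} \label{ssec:bound}

In Hilbert series, $u$ marks degree $2$. Write $[n]! = \prod_{i=1}^n (1-u^i)/(1-u)$ and
\[ \Omega = \prod_{i,j=1}^n \frac{1}{1 - u y_i/y_j} = \sum_\la u^{|\la|} s_\la \bar{s}_\la, \]
where the sum is over partitions with at most $n$ rows.

\begin{prop} \label{prop:bound} Let $B$ and $B'$ be words with characters $\chi$ and $\chi'$. Let $h(u)$ be the Hilbert series of $\Hom_{\wt}(B,B')$. Then, coefficient by coefficient,
\[ [n]! \, h(u) \le [n]! \, \langle \chi \overline{\chi'} \Omega \rangle. \]
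\end{prop}

\begin{proof} By Lemma \ref{lem:normal} we may assume $B_n^{-1}$ does not occur. Suppose $B' = B_k \ot B''$. The map $\varphi \mapsto (\mer \ot 1)(1 \ot \varphi)$ embeds $\Hom_{\wt}(B,B')$ into $\Hom_{\wt}(B_{n-k} \ot B, B_n \ot B'')$, since the merge is a nondegenerate pairing over $Q$. This does not change $\chi \overline{\chi'}$. Repeating, we reduce to $B = B_{\un{k}}$ and $B' = B_n^{\ot c}$. We may assume $\sum k_a = nc$, as otherwise both sides vanish.

\emph{A triangular family.} Fix a total order on $[n]$ and distinct linear forms $w_1, \ldots, w_n$. For a $k$-subset $I$, let $\inv(I)$ count the pairs $j \notin I$, $i \in I$ with $j$ before $i$. The factorial Schur polynomial
\[ \sigma_I(z_1, \ldots, z_k) = \det\Big( \prod_{j \text{ before } i} (z_a - w_j) \Big)_{a \in [k],\, i \in I} \Big/ \prod_{a<b} (z_a - z_b) \]
is symmetric, of polynomial degree $\inv(I)$. It is nonzero at $w_I$. It vanishes at $w_J$ for $J \ne I$, unless $\inv(J) > \inv(I)$.

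Given a path $p$ and a step $a$, order $[n]$ so that $\la^a_i$ weakly decreases, breaking ties by index. Take $w_i = t^{\la^a_i - 1} x_i$. With these choices at each step, let
\[ f_p = \prod_a \sigma_{I_a}(X_a) \in R \ot_\La B, \qquad d(p) = \sum_a \inv(I_a). \]
Then $f_p(p) \ne 0$. Let $p' \ne p$ have the same endpoint, and let $a$ be the last step where they differ. They share the position $\la^a$. So $f_p(p') = 0$ unless $\inv(I'_a) > \inv(I_a)$. The matrix $(f_p(p'))$ on paths to a given endpoint is therefore triangular and invertible over $Q$.

It follows that an element of $R \ot_\La \Hom_{\wt}(B,B')$ is determined by its values on the $f_p$, for $p$ ending at $(c^n) = (c, \ldots, c)$. These values lie in $R$. Since $R$ is free over $\La$ of graded rank $[n]!$, we get
\begin{equation} \label{eq:bound} [n]! \, h(u) \le (1-u)^{-n} \sum_{p \to (c^n)} u^{\frac12 \sum_a k_a(n-k_a) - d(p)}. \end{equation}

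\emph{Counting paths.} Let $P_\nu(y;u)$ be the Hall-Littlewood polynomial, and let $b(\nu) = \sum (i-1)\nu_i$. We claim that the coefficient of $P_\nu$ in $\chi = \prod e_{k_a}$ is
\begin{equation} \label{eq:HL} u^{b(\nu) - \sum_a \binom{k_a}{2}} \sum_{p \to \nu} u^{-d(p)}. \end{equation}
By induction on the number of steps, the sum is unchanged by permuting $\nu$. Group the possible last steps $I$, of size $k$, by the partition $\mu$ obtained by sorting $\nu - \ep_I$. Suppose $\nu$ has $m_j$ rows of length $j$, of which $r_j$ are shortened. The largest value of $\inv(I)$ in the group is $b(\nu) - b(\mu) - \binom{k}{2}$. So the sum of $u^{-\inv(I)}$ over the group is
\[ u^{-b(\nu) + b(\mu) + \binom{k}{2}} \prod_j \binom{m_j}{r_j}_u. \]
The product of Gaussian binomials is the coefficient of $P_\nu$ in $e_k P_\mu$, by \cite[III (3.2)]{Mac}. This proves the claim. For $\nu = (c^n)$, the expression \eqref{eq:HL} is the sum in \eqref{eq:bound}.

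\emph{A constant term.} For dominant $\nu \in \ZZ^n$, the symmetrization formula \cite[III (2.1)]{Mac} for $P_\nu$ shows that $(1-u)^n \langle P_\nu \Omega \rangle$ is the constant term of
\[ \frac{y^\nu}{\prod_j [m_j]!} \prod_{i<j} \frac{1 - y_i/y_j}{1 - u y_i/y_j}. \]
This is $1/[n]!$ for $\nu = 0$, and zero otherwise. Since $P_\nu e_n^{-c} = P_{\nu - (c^n)}$, the right side of \eqref{eq:bound} equals $[n]! \, \langle \chi e_n^{-c} \Omega \rangle$. \end{proof}

\subsection{Tilting modules}

\begin{proof}[Proof of Theorem \ref{thm:A}] Let $B$ and $B'$ be words without $B_n^{-1}$, with reductions $M$ and $N$. By Proposition \ref{prop:bound} and (G1), there are no weighted morphisms of negative degree, and
\[ \dim \Hom^0_{\wt}(B,B') \le \dim \Hom_G(M,N). \]
By Lemma \ref{lem:reduce} and (G2), reduction maps the span of the webs in $\Hom^0_{\wt}(B,B')$ onto $\Hom_G(M,N)$. Hence the webs span, and reduction is bijective. By Lemma \ref{lem:normal}, reduction is defined and bijective for all words. It is monoidal. We define $\GS$ to be its inverse, extended to sums and summands.

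It remains to prove the last sentence of the theorem, which is not used later. Fix a degree $r$. The functor $\Ind B = R \ot_{R^{(0)}} B \ot_{R^{(r)}} R$ is left adjoint to $\Res$. It sends words into the Hecke category, since it sends them to summands of shifted products of bimodules $R \ot_{R^{(j)}} R$. The weighted bimodule $\Res \Ind B$ is the sum of $B$ and of copies of $B$ shifted into higher degrees. As there are no morphisms of negative degree, $\Ind \GS T(\la)$ has the same degree zero endomorphisms as $T(\la)$. So it is indecomposable.

The support of $\Ind \GS T(\la)$ consists of the double coset of $\la$ and of smaller double cosets. By triangularity, the classes of these objects span the spherical part of the Hecke algebra over the field of fractions. For any $B$ in the Hecke category, the class of $\Ind \Res B$ lies in that spherical part. By Krull-Schmidt, $\Ind \Res B$ is a sum of shifts of the $\Ind \GS T(\la)$. Finally, $\Res B$ is a summand of $\Res \Ind \Res B$. \end{proof}

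\subsection{All modules}

For the rest of the paper, $\Bbbk = \CC$.

\begin{prop} \label{prop:exact} The functor $\GS$ extends to an exact monoidal functor from $\Rep G$ to weighted bimodules. Each $(\GS M)_Q$ has an $\AC$-lattice with reduction $M$, compatibly with weights, morphisms of $G$-modules and tensor products. With $v$ marking degree $1$, the graded rank of $\GS M$ is
\begin{equation} \label{eq:rank} (\ch M)(v^{1-n}, v^{3-n}, \ldots, v^{n-1}). \end{equation}
\end{prop}

\begin{proof} Let $C$ be a bounded complex of tilting modules representing $M$, and set $\GS M = H^0(\GS C)$. The complex $C \ot \St$ is homotopy equivalent to the tilting module $M \ot \St$. So $\GS C \ot \GS(\St)$ has cohomology only in degree zero, and that cohomology is free. As a complex of left modules, it is a nonzero sum of grading shifts of $\GS C$. Hence $\GS C$ has cohomology only in degree zero, and $\GS M$ is free on the left. Using $\St \ot C$ gives freeness on the right. The long exact sequence gives exactness, and the K\"unneth formula gives the monoidal structure.

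The complex $(\GS C)_\AC$ is a bounded complex of finite free modules over a local ring, with reduction $C$. So it is the sum of a contractible complex and a free module in degree zero. Its $H^0$ is the required lattice.

Both the graded rank and \eqref{eq:rank} are ring homomorphisms on the character ring. They agree on the $e_k$ and on $e_n^{-1}$. \end{proof}

\subsection{All degrees}

Let $L$ be polynomial of degree $d$. Define $\theta_L$ to act on $(\GS L)^\mu$ by the monomial
\begin{equation} \label{eq:theta} \prod_i t^{\binom{\mu_i}{2}} x_i^{\mu_i}. \end{equation}
On $B_{\un{k}}$ this is multiplication by the product of all the contents, so it preserves $B_{\un{k}}$. It commutes with all weighted maps. Passing to summands and then to cohomology, we see that $\theta_L$ is a natural weighted endomorphism of $\GS L$, of degree $2d$. Also $\theta_{L \ot L'} = \theta_L \ot \theta_{L'}$.

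Let $\ev \co L^* \ot L \to \CC$ be evaluation, and let $\cf_L \co L^* \ot L \to \OC_d$ be the matrix coefficient map. The \emph{adjoint action} on $\OC_d$ is the one making every $\cf_L$ a $G$-map. These maps present $\OC_d$ as the coend of the $L^* \ot L$. Since $\GS$ is exact and $\theta$ is natural, there is a unique weighted morphism $\eta \co \GS \OC_d \to \La$, of degree $2d$, with
\begin{equation} \label{eq:eta} \eta \circ \GS(\cf_L) = \GS(\ev) \circ (1 \ot \theta_L) \quad \text{for all } L. \end{equation}
For $\varphi \co M \to N \ot \OC_d$ we define $\Phi(\varphi) = (1 \ot \eta) \circ \GS(\varphi)$.

\begin{lem} \label{lem:injective} If $\varphi \co M \to \OC_d$ is a nonzero $G$-map, then $\Phi(\varphi) \ne 0$. \end{lem}

\begin{proof} Let $\la$ be minimal with $\varphi(M) \subset \OC_{\le \la}$. Let $\pi \co \OC_{\le \la} \to \CC$ restrict a function to the torus and take the coefficient of $y^\la$.

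First we show $\pi \varphi \ne 0$. The functional $\pi$ kills $\OC_{<\la}$. On the quotient $\Delta(\la)^* \ot \nabla(\la)$, it reads off the component of biweight $(\la,\la)$. Now $\varphi$ gives a nonzero map $\psi \co \Delta(\la) \ot M \to \nabla(\la)$, since $\Delta(\la)^{**} \cong \Delta(\la)$. By Frobenius reciprocity, the composite of $\psi$ with $\nabla(\la) \to \CC_\la$ is a nonzero map of modules for the negative Borel subgroup. Over that subgroup, $\Delta(\la) \ot M$ is generated by $v_\la \ot M$, where $v_\la$ is the highest weight vector. So the composite is nonzero on $v_\la \ot M$, which says that $\pi \varphi \ne 0$.

Choose $L$ with weights $\le \la$ such that $\cf_L$ has image $\OC_{\le \la}$. By Nakayama's lemma, $\GS(\cf_L)$ maps onto the lattice of $\GS \OC_{\le \la}$. Take $w$ in the lattice of $\GS(L^* \ot L)$, and write $w = \sum w_\mu$ according to the weight in the second factor. By \eqref{eq:eta},
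\[ x^{-\la} \, \eta(\GS(\cf_L) w) = \sum_{\mu \le \la} t^{a_\mu} x^{\mu - \la} \, \GS(\ev)(w_\mu) \]
for some integers $a_\mu$. Here $\GS(\ev)(w_\mu) \in \AC$, and $x^{\mu - \la}$ lies in the maximal ideal for $\mu < \la$. So $x^{-\la} \eta$ preserves lattices and reduces to $t^{a_\la} \pi$. Thus $x^{-\la} \Phi(\varphi)$ reduces to $t^{a_\la} \pi \varphi \ne 0$. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}] Monoidal functors preserve duals, so we may take $N$ to be trivial. Both sides are left exact in $M$, so we may take $M$ to be projective. Projectives are tilting, so it is enough to treat the case where $\GS M$ is a word, say of character $\chi$.

By (G1) and (G3), the Hilbert series of $\Hom_G(M, \OC)$ is $\langle \bar\chi \Omega \rangle = \langle \chi \Omega \rangle$. Lemma \ref{lem:injective} gives $h(u) \ge \langle \chi \Omega \rangle$. Proposition \ref{prop:bound} now forces equality. \end{proof}

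\section{Deep bimodules} \label{sec:deep}

From now on $t$ has order $m \ge 2$. In this section all modules are homogeneous. If $M$ has degree $r$ then $\GS M$ is a graded $D_r$-module, and it is deep exactly when it is projective over $D_r$.

\subsection{Projective modules give deep bimodules}

The ring $\La$ is free of rank $m^{n-1}$ over $Z$, and $\bar\La = \La/Z_+\La$ is a complete intersection. So $Z \subset \La$ is a Frobenius extension, and hence $D_r$ is a Frobenius extension of its left copy of $\La$.

\begin{lem} \label{lem:summand} Some $B_1^{\ot r}$ has a nonzero deep summand. \end{lem}

\begin{proof} Let $\mathfrak{a} \subset \La_+$ be the common annihilator of the right modules $\CC \ot_\La B_1^{\ot r}$, for $r \ge 0$. Take $f \in \mathfrak{a}$. In $B_1$, write $1 \cdot f = \tau_{\ep_1}(f) = \sum_{j=0}^{n-1} f_j x_1^j$ with $f_j \in \La$. For $w \in \CC \ot_\La B_1^{\ot r}$ we have
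\[ 0 = (w \ot 1) f = \sum_j w f_j \ot x_1^j. \]
Thus every $f_j$ is in $\mathfrak{a}$. So $\mathfrak{a}R$ is stable under $\tau_{\ep_1}$, and hence under the finite group generated by $\tau_{\ep_1}$ and $S_n$. It is stable under the Demazure operator $\partial_1$, which is $\La$-linear. By conjugation it is stable under all of $\partial_0, \ldots, \partial_{n-1}$.

Suppose $\mathfrak{a}R$ has nonzero image in $R/Z_+R$. An element of least degree in this image is killed by every $\partial_i$, so it is $W_m$-invariant. By averaging, the only invariants in $R/Z_+R$ are the constants. This contradicts $\mathfrak{a} \subset \La_+$. Hence $\mathfrak{a} \subset Z_+R \cap \La = Z_+\La$.

So the socle of $\bar\La$ acts nontrivially on the class of some homogeneous $b$ in some $B = B_1^{\ot r}$. The socle is simple, so the map $D_r \to B$ sending $1$ to $b$ is injective after applying $\CC \ot_\La -$. It therefore splits as a map of left $\La$-modules. Since $\Hom_{D_r}(-,D_r) \cong \Hom_\La(-,\La)$, it splits over $D_r$. \end{proof}

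\begin{prop} \label{prop:projdeep} If $P$ is projective then $\GS P$ is deep. \end{prop}

\begin{proof} The bimodule $D_r \ot \GS M = \La \ot_Z \GS M$ is deep, because $\GS M$ is free on the right. Similarly $\GS M \ot D_r$ is deep. For $M \ne 0$, remove a maximal deep summand from $\GS M$, and let $\rho(M)$ be the rank of what remains divided by $\dim M$. This is well-defined by Krull-Schmidt, and
\[ \rho(M \ot N) \le \rho(M) \rho(N). \]

The module $\St \ot M$ is the direct sum of the $\St \ot L$, where $L$ runs over the composition factors of $M$. Write $L = L_0 \ot E^F$ as in (G4). The weights of $E^F$ are divisible by $m$, so the two actions of $\La$ on $\GS(E^F)$ agree. Hence $\GS(E^F)$ is a sum of shifts of $\La$ as a bimodule, and $\rho(\St \ot L) = \rho(\St \ot L_0)$. There are finitely many $L_0$. So $\rho$ attains a minimum on the nonzero modules $\St \ot M$, say at $P_0$.

By Lemma \ref{lem:summand}, $\rho(V^{\ot r}) < 1$ for some $r$. Then
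\[ \rho(P_0) \le \rho(P_0 \ot V^{\ot r}) \le \rho(P_0) \rho(V^{\ot r}) \]
forces $\rho(P_0) = 0$. Any projective $P$ is a summand of $P_0^* \ot P_0 \ot P$, so $\GS P$ is deep. \end{proof}

\begin{ex} By comparing ranks, $\GS(\St)$ is a sum of $m^{\binom{n-1}{2}}$ indecomposable deep bimodules. \end{ex}

\subsection{A local obstruction}

\begin{lem} \label{lem:local} Let $M$ be polynomial of degree $r$. Let $\la$ be a weight of $M$ and let $\al = \ep_i - \ep_{i+1}$. Suppose no weight of $M$ lies in $\la + \al + m\ZZ\al$. Let $\pp \subset R$ be the prime ideal generated by $t^{\la_i + 1} x_i - t^{\la_{i+1}} x_{i+1}$. Then the projection onto the weights in $\la + \ZZ\al$ preserves $R_\pp \ot_\La \GS M$. Its image $Y$ is not projective over $R_\pp \ot_\La D_r$. \end{lem}

\begin{proof} Two of the monomials \eqref{eq:theta} can agree modulo $\pp$ only if their weights differ by a multiple of $\al$. By the Chinese remainder theorem, the projection is a polynomial in $\theta_M$ with coefficients in $R_\pp$.

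Each $\mu$ with $|\mu| = r$ gives a homomorphism $R_\pp \ot_\La D_r \to R_\pp$, under which the right copy of $\La$ acts by $\tau_\mu$. The rank of $Y$ at its kernel is the number of weights of $Y$ congruent to $\mu$ modulo $m$, counted with multiplicity. This is positive for $\mu = \la$ and zero for $\mu = \la + \al$.

Modulo $\pp$, the tuples $\tau_\la(x)$ and $\tau_{\la+\al}(x)$ differ by a transposition. So the two homomorphisms agree modulo $\pp$, and their kernels lie in a common maximal ideal. A projective module would have the same rank at both. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}] If (c) holds then $T(\la)$ is a summand of $\St \ot T(\mu)$ for a dominant $\mu$, which gives (b). Proposition \ref{prop:projdeep} shows that (b) implies (a).

Suppose $\la_i - \la_{i+1} \le m-2$. After tensoring with a power of $\Det$, we may assume $T(\la)$ is polynomial. By Weyl group symmetry, its weights in $\la + \ZZ\al$ have the form $\la - j\al$ with $0 \le j \le m-2$. So Lemma \ref{lem:local} applies, and $\GS T(\la)$ is not deep. \end{proof}

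\subsection{A morphism which does not come from deep bimodules}

Let $p_i$ be the path of length $mn$ all of whose steps are $\{i\}$. For $f \in B_1^{\ot mn}$ set
\[ \omega(f) = \sum_{i=1}^n \frac{f(p_i)}{\prod_{j \ne i} (x_i - x_j)}. \]
By Lemma \ref{lem:contents}, $f(p_i) = g(x_i)$ for a single polynomial $g$ over $\La$, so $\omega(f) \in \La$. The endpoint of $p_i$ is divisible by $m$. Hence $\omega$ is a bimodule map $B_1^{\ot mn} \to \La \cong B_n^{\ot m}$.

\begin{proof}[Proof of Theorem \ref{thm:E}] Apply Lemma \ref{lem:local} with $M = V^{\ot mn}$, $\la = mn\ep_1$ and $\al = \ep_2 - \ep_3$. The only path ending in $\la + \ZZ\al$ is $p_1$, so $Y = R_\pp \de_{p_1}$. The product $\prod_{j \ne 1}(x_1 - x_j)$ is a unit at $\pp = (t x_2 - x_3)$. So $\omega$ restricts to an isomorphism $Y \to R_\pp$.

A weighted morphism to $B_n^{\ot m}$ kills $Y$. If $\omega$ differed from a weighted morphism by a map factoring through a deep bimodule, then $Y$ would be a retract of a free $R_\pp \ot_\La D_{mn}$-module. This contradicts Lemma \ref{lem:local}. \end{proof}

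\section{The new morphisms} \label{sec:new}

\subsection{Frobenius twists}

Let $\xi_i = t^{\binom{m}{2}} x_i^m$, and let $Z_0 = \CC[\xi_1, \ldots, \xi_n]^{S_n}$. Every $\tau_\la$ fixes the $\xi_i$, so $Z_0$ acts centrally on weighted bimodules. Let $\kappa$ be the companion matrix over $Z_0$ with eigenvalues $\xi_i$. Thus $\kappa \mathbf{e}_j = \mathbf{e}_{j+1}$ for $j<n$, where $\mathbf{e}_1, \ldots, \mathbf{e}_n$ is the standard basis of $\CC^n$. Evaluation at $\kappa$ identifies $Z_0$ with the coordinate ring of the space $\Sigma \subset \Mat_n$ of companion matrices, and $\OC_\Sigma = \OC \ot_{\CC[\Mat_n]} Z_0$.

Let $J$ be the centralizer of $\kappa$ in $GL_n$. It is the group scheme of units of $Z_0[\kappa]$, and is smooth and commutative over $Z_0$ with connected fibers. Over $Q$ it is a split torus, with coordinates $g(\kappa) \mapsto g(\xi_i)$.

\begin{defn} For $E \in \Rep GL_n$ let $K(E) = \La \ot_\CC E$, with both actions on the first factor. Let $K(E)^{m\la}$ be the $\la$-weight space of $J$ in $Q \ot E$. Grade $E$ by the cocharacter which gives $\mathbf{e}_j$ degree $m(2j-n-1)$. \end{defn}

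This is a monoidal functor to weighted bimodules. For any weighted $B$, both $B \ot K(E)$ and $K(E) \ot B$ are $B \ot_\CC E$ as bimodules. The resulting \emph{flip} between them is weighted, because the weight spaces of $J$ are defined over $\CC(\xi_1, \ldots, \xi_n)$. We write $V^F$ for $(\CC^n)^F$.

\begin{lem} \label{lem:frob} There is an isomorphism of monoidal functors $\GS(E^F) \cong K(E)$, under which $\theta_{V^F} = \kappa$. For any $M$, the linear flip $M \ot E^F \to E^F \ot M$ is a $G$-map, and $\GS$ sends it to the flip of bimodules. \end{lem}

\begin{proof} The simple module $V^F$ has highest weight $m\ep_1$, so it is a subquotient $M'/M''$ of $V^{\ot m}$. By \eqref{eq:rank}, $\GS M'$ is nonzero in the lowest degree of $B_1^{\ot m}$. So it contains the constant function $1$. Let $b \in \GS(V^F)$ be the image of $1$, and let $b_i$ be its component of weight $m\ep_i$. This weight occurs once in each of $V^{\ot m}$, $M'$ and $V^F$, so their lattices agree in this weight. Hence the $b_i$ form a basis of the lattice of $\GS(V^F)$.

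We have $\theta b_i = \xi_i b_i$. So $b, \theta b, \ldots, \theta^{n-1} b$ are linearly independent, and by \eqref{eq:rank} they are a basis of $\GS(V^F)$. Sending $\mathbf{e}_j$ to $\theta^{j-1} b$ gives a weighted isomorphism $K(\CC^n) \cong \GS(V^F)$ which matches $\kappa$ with $\theta$.

By Theorem \ref{thm:B}, the flip $\GS M \ot \GS(V^F) \to \GS(V^F) \ot \GS M$ is the image of a $G$-map, and that map is its reduction. The coordinates of $b_i$ in the basis $\mathbf{e}_j$ lie in $\CC(\xi_1, \ldots, \xi_n)$. So the flip sends $w \ot b_i$ to $b_i \ot w$, and it reduces to the linear flip.

Taking $M = V^F$, we see that $K(\CC^n)^{\ot a} \cong \GS(V^F)^{\ot a}$ respects the action of $S_a$. By Schur-Weyl duality we get the isomorphism of monoidal functors on polynomial representations. It extends uniquely over the inverse of the determinant. The statement about flips passes to tensor products, summands and inverses. \end{proof}

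\subsection{The action of the centralizer}

Fix $M$ and $N$, and let $H = \Hom_{\La \ot \La}(\GS M, \GS N)$. Bimodule maps preserve weights modulo $m$. So $Q \ot_\La H = \bigoplus_\la H^\la$, where $H^\la$ consists of the maps which raise weights by $m\la$.

\begin{lem} \label{lem:Jaction} The group scheme $J$ acts $\La$-linearly on $H$, in such a way that $H^\la$ has weight $\la$. For $E \in \Rep GL_n$ we have
\[ \Hom_{\wt}(\GS M \ot K(E), \GS N) = \Hom_J(Z_0 \ot E, H). \]
\end{lem}

\begin{proof} Extend scalars along the flat map $Z_0 \to \CC[J]$, and let $g(\kappa)$ be the universal element of $J$. Let it act on each weight space of weight $\mu$ by $\prod_i g(\xi_i)^{\mu_i}$. On $B_{\un{k}}$ this is multiplication by the product of $g(t^{\binom{m}{2}} X^m)$ over all contents $X$. On $B_n^{-1}$ it is multiplication by $\det g(\kappa)^{-1}$. So it preserves words. It commutes with weighted maps, so it defines an action of $J$ on every $\GS M$ by bimodule automorphisms. Conjugation gives an action on $H$ for which $H^\la$ has weight $m\la$.

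The $m$-th power map of $J$ is \'etale and surjective. So its comorphism is injective, with a cokernel $U$ which is flat over $Z_0$. The composite
\[ H \to H \ot_{Z_0} \CC[J] \to H \ot_{Z_0} U \]
vanishes over $Q$, since all the weights are divisible by $m$. As $H$ is torsion-free and $U$ is flat, it vanishes. So the action factors through the $m$-th power map, and this gives the required action.

A bimodule map $\GS M \ot K(E) \to \GS N$ is the same as a $Z_0$-linear map $Z_0 \ot E \to H$. It is weighted exactly when it is $J$-equivariant over $Q$. Equivariance can be tested over $Q$, again by flatness. \end{proof}

\subsection{The small quantum group}

Let $\Gamma = \Hom_{G_1}(M, N \ot \OC)$. By (G4), Theorem \ref{thm:B}, and Lemmas \ref{lem:frob} and \ref{lem:Jaction}, we have
\begin{equation} \label{eq:chain} \Hom_{GL_n}(E, \Gamma) = \Hom_G(M \ot E^F, N \ot \OC) \cong \Hom_J(Z_0 \ot E, H), \end{equation}
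naturally in $E$.

Let $\Mat_n^{\mathrm{reg}}$ be the open set of regular matrices. Conjugation $GL_n \times \Sigma \to \Mat_n^{\mathrm{reg}}$ is a $J$-torsor. So restriction to $\Sigma$ is an equivalence from $GL_n$-equivariant quasi-coherent sheaves on $\Mat_n^{\mathrm{reg}}$ to $J$-modules. Let $\mathcal{H}$ be the sheaf corresponding to $H$. By \eqref{eq:chain} and the Yoneda lemma, $\Gamma$ is the $GL_n$-module of global sections of $\mathcal{H}$. Restriction to $\Sigma$ is the map $\Psi \co \Gamma \to H$ given by
\begin{equation} \label{eq:Psi} \Psi(\varphi(- \ot e)) = \Phi(\varphi)(- \ot e), \end{equation}
for any $G$-map $\varphi \co M \ot E^F \to N \ot \OC$ and $e \in E$.

\begin{lem} \label{lem:twoactions} The action of $\CC[\Mat_n]$ on sections of $\mathcal{H}$ agrees with its action on $\Gamma$ by multiplication in $\OC$. \end{lem}

\begin{proof} Let $E_1 = (\CC^n)^* \ot \CC^n$ be the space of linear functions on $\Mat_n$. Let $\mathrm{mult} \co \OC_d \ot E_1^F \to \OC_{d+m}$ be multiplication. For $L$ polynomial of degree $d$, the map $\mathrm{mult} \circ (\cf_L \ot 1)$ is the composite
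\[ L^* \ot L \ot (V^F)^* \ot V^F \xrightarrow{\ \text{flip}\ } (V^F)^* \ot L^* \ot L \ot V^F \xrightarrow{\ \cf_{L \ot V^F}\ } \OC_{d+m}. \]
So $\mathrm{mult}$ is a $G$-map. In particular, multiplication by $\CC[\Mat_n]$ commutes with $G_1$, and it gives a $GL_n$-equivariant map $E_1 \ot \Gamma \to \Gamma$.

Apply $\GS$ to the composite above and follow it by $\eta$. Using \eqref{eq:eta}, Lemma \ref{lem:frob} and $\theta_{L \ot V^F} = \theta_L \ot \kappa$, we find that
\[ \eta(\GS(\mathrm{mult})(w \ot c)) = \eta(w) \, c(\kappa) \quad \text{for } w \in \GS \OC_d,\ c \in E_1. \]
By \eqref{eq:Psi}, multiplication in $\OC$ satisfies $\Psi(c\gamma) = c(\kappa) \Psi(\gamma)$. So does the action on sections. The difference of the two is an equivariant map $E_1 \ot \Gamma \to \Gamma$ with image in $\ker \Psi$. By \eqref{eq:chain}, $\ker \Psi$ contains no nonzero $GL_n$-submodule. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}] The $\CC[\Mat_n]$-module $\Gamma$ corresponds to the direct image of $\mathcal{H}$ on $\Mat_n$. The subvariety $\Sigma$ is closed in $\Mat_n$ and is contained in $\Mat_n^{\mathrm{reg}}$. Hence $\Psi$ induces an isomorphism
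\begin{equation} \label{eq:descent} \Gamma \ot_{\CC[\Mat_n]} Z_0 \cong H. \end{equation}
If $M$ is projective then $\Hom_{G_1}(M, N \ot -)$ is exact. By Lemma \ref{lem:twoactions}, the left side of \eqref{eq:descent} is then $\Hom_{G_1}(M, N \ot \OC_\Sigma)$. This isomorphism is natural, and both sides of the theorem are left exact in $M$. So it extends to all $M$.

Now let $M$ and $N$ have degree $r$, and take a projective resolution $P_\bullet \to M$ in degree $r$. It is also a projective resolution over $G_1$. By Propositions \ref{prop:exact} and \ref{prop:projdeep}, $\GS P_\bullet$ is a free resolution of $\GS M$ over $D_r$. Apply the first statement to each $P_i$ and take cohomology. \end{proof}

\begin{cor} \label{cor:generation} Every bimodule map $\GS M \to \GS N$ is a composite
\[ \GS M \xrightarrow{\ 1 \ot e\ } \GS M \ot \GS(E^F) \xrightarrow{\ \psi\ } \GS N, \]
with $E \in \Rep GL_n$, $e \in E$, and $\psi$ weighted. As a linear monoidal category, the category of the $\GS M$ with all bimodule maps is generated by the weighted morphisms, the map $\mathbf{e}_1 \co \La \to \GS(V^F)$, and an isomorphism $\La \to \GS(\Det^{-m})$. \end{cor}

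\begin{proof} The map $\Psi$ is surjective by \eqref{eq:descent}, and each element of $\Gamma$ lies in a finite-dimensional submodule $E$. This gives the first claim. Any $E$ is a summand of a sum of modules $(\CC^n)^{\ot a} \ot \Det^{-c}$. Finally $\mathbf{e}_j = \kappa^{j-1} \mathbf{e}_1$, and $\kappa$ is weighted. \end{proof}

\begin{rem} The generator $\mathbf{e}_1$ has degree $-m(n-1)$, while weighted morphisms have nonnegative degree. A new morphism of degree zero thus combines a vector of negative degree with a weighted morphism of positive degree, or uses a vector of degree zero in a nontrivial $E$. This is why we needed Theorem \ref{thm:B} in all degrees, and for modules which are not tilting. \end{rem}

\begin{thebibliography}{CKM}

\bibitem[Ab1]{Ab1} N. Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. 157 (2021).

\bibitem[Ab2]{Ab2} N. Abe, \emph{Singular Soergel bimodules for realizations}, arXiv:2401.04994.

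\bibitem[AST]{AST} M. Artin, W. Schelter and J. Tate, \emph{Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[BEO]{BEO} D. Benson, P. Etingof and V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023).

\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Equivariant Satake category and Kostant-Whittaker reduction}, Mosc. Math. J. 8 (2008).

\bibitem[BR]{BR} R. Bezrukavnikov and S. Riche, \emph{Hecke action on the principal block of a semisimple algebraic group}, Compos. Math. 158 (2022).

\bibitem[Br]{Br} J. Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, arXiv:2407.07228.

\bibitem[CK]{CK} S. Cautis and J. Kamnitzer, \emph{Quantum $K$-theoretic geometric Satake: the $SL_n$ case}, Compos. Math. 154 (2018).

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).

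\bibitem[DD]{DD} R. Dipper and S. Donkin, \emph{Quantum $GL_n$}, Proc. London Math. Soc. 63 (1991).

\bibitem[Do1]{Do1} S. Donkin, \emph{Standard homological properties for quantum $GL_n$}, J. Algebra 181 (1996).

\bibitem[Do2]{Do2} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem[El1]{El1} B. Elias, \emph{Quantum Satake in type $A$: part I}, J. Comb. Algebra 1 (2017).

\bibitem[El2]{El2} B. Elias, \emph{Light ladders and clasp conjectures}, arXiv:1510.06840.

\bibitem[El3]{El3} B. Elias, \emph{The two-color Soergel calculus}, Compos. Math. 152 (2016).

\bibitem[EJY]{EJY} B. Elias, D. Juteau and B. Young, \emph{Frobenius extensions and the exotic nilCoxeter algebra for $G(m,m,3)$}, arXiv:2412.18678.

\bibitem[ET]{ET} B. Elias and K. P. Thomas, \emph{Quantum Satake in type $A$: the general and generic case}, arXiv:2609.23253.

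\bibitem[EV]{EV} P. Etingof and A. Varchenko, \emph{Exchange dynamical quantum groups}, Comm. Math. Phys. 205 (1999).

\bibitem[GP]{GP} A. Garsia and C. Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992).

\bibitem[JMW]{JMW} D. Juteau, C. Mautner and G. Williamson, \emph{Parity sheaves and tilting modules}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[MR]{MR} C. Mautner and S. Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c-Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).

\bibitem[MS]{MS} V. Miemietz and C. Stroppel, \emph{Affine quiver Schur algebras and $p$-adic $GL_n$}, Selecta Math. 25 (2019).

\bibitem[Vu]{Vu} T. Vu, \emph{Quantum Harish-Chandra bimodules at roots of unity and affine Hecke category}, arXiv:2606.26331.

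\end{thebibliography}

\end{document}
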